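\documentclass[12pt]{article}
\usepackage{amsmath,slashed}
\newcommand{\q}{{\rm q}}
\newcommand{\kk}{{\rm k}}
\newcommand{\F}{{\cal F}}
\newcommand{\ep}{\varepsilon}
\begin{document}

\begin{center}
{\large\bf Cancellation of relativistic effects in parity-violating\\
electron-deuteron scattering and the strange\\ magnetic form factor}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
ABSTRACT

\vspace{5mm}
\begin{minipage}{130mm}
\small
The quasielastic parity-violating asymmetry is studied in relativistic
PWIA for an arbitrary d-n-p vertex. With the unmodified Dirac/Pauli
current, its forward limit equals that of two free nucleons exactly.
On the quasielastic peak we bound the negative-energy correction at all
momentum transfers. The leading term of the bound goes as the square root
of the $P$-state probability and is optimal. This term can be cancelled
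by combining scattering angles, also when current conservation is
enforced. At $Q^2=0.1$ GeV$^2$ the error left in $G_M^s$ is at most about
0.004 for $P$ states of any shape, with probability up to 1.4\% and radius
up to 2 fm. Rescattering and two-body currents are not included.
\end{minipage}
\end{center}

The strange form factors $G^s_{E,M}$ enter the parity-violating (PV)
asymmetry of the proton together with an isovector axial form factor
$G_A$, whose radiative corrections are poorly known. Hadjimichael, Poulis
and Donnelly~[1] proposed to separate them by adding a quasielastic
measurement on the deuteron. The SAMPLE, G0 and A4 experiments have since
done so at backward angles~[2]. Poulis~[3] examined the relativistic part
of the nuclear correction by comparing the relativistic (R) and factorized
(F) plane-wave impulse approximations (PWIA). For a Buck--Gross wave
function~[4] he found a 0.45\% effect at SAMPLE kinematics, which would
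obscure a strange magnetic moment $|\mu_s|<0.1$. His later survey of
vertices~[5] put the effect below 1\%. Two-body currents give about 0.2\%
on the peak in a nonrelativistic calculation~[6], while in heavier nuclei
the dependence on off-shell prescriptions is much larger~[7]. These are all
evaluations in particular models. Meanwhile lattice QCD has given
$\mu_s=-0.018(2)$~[8], well inside the range that Ref.~[3] left open.

Here we keep the framework of Refs.~[3,5] but leave the deuteron vertex
arbitrary. We first show that one asymmetry which determines $G_M^s$ is
free of all nuclear corrections in RPWIA. We then bound the difference
between RPWIA and FPWIA on the peak, and show how to cancel its leading
part. Observables designed to suppress nuclear effects have been considered
before for the Fermi gas, using weights in the energy transfer~[9]. We use
the scattering angle, and the cancellation holds for every wave function.

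We work in the deuteron rest frame, with $q^\mu=(\omega,0,0,\q)$,
$Q^2=\q^2-\omega^2>0$, $\tau=Q^2/4m^2$ and $M_d=2m-B$. The spectator has
momentum $(E,-\vec k)$, with $\kk=|\vec k|$ and $E^2=m^2+\kk^2$. The ejected
nucleon has momentum $p$, with $p^2=m^2$ and $\vec p=\vec k+\vec q$. Up to a
factor common to all of them, the inclusive responses are integrals over
$E$ of the kernel~[5]
\begin{equation}
K(e)=\tfrac14{\rm Tr}\left[(\slashed V+\sigma)\,\overline{e\cdot\Gamma}\,
(\slashed p+m)\,e\cdot\Gamma'\right],\qquad
\Gamma^\mu=F_1\gamma^\mu+\frac{iF_2}{2m}\sigma^{\mu\nu}q_\nu ,
\end{equation}
summed over proton and neutron. Here $e$ is the polarization of the
exchanged boson, and $\Gamma'$ has form factors $F'_{1,2}$. The deuteron
enters only through $V$ and $\sigma$. In terms of the wave functions $u$,
$w$, $v_t$ and $v_s$, these are (Ref.~[10], Eqs.~(A11)--(A14))
\begin{equation}
\begin{gathered}
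V^0=E(\rho_++\rho_-),\qquad
\vec V=\vec k\left(\rho_+-\rho_-+\frac{2m}{\kk}\rho_\times\right),\\
\sigma=m(\rho_+-\rho_-)-2\kk\rho_\times ,
\end{gathered}
\label{spec}
\end{equation}
where $\rho_+=u^2+w^2$, $\rho_-=v_t^2+v_s^2$ and
\[
\rho_\times=\left[(\sqrt2u-w)v_t-(u+\sqrt2w)v_s\right]/\sqrt3 .
\]
The squares of the coefficients of $v_t$ and $v_s$ add up to $\rho_+$, so
$\rho_\times^2\le\rho_+\rho_-$. We normalize
$\int\kk^2(\rho_++\rho_-)d\kk=1$ and denote the $P$-state probability by
$P=\int\kk^2\rho_-d\kk$. Every kernel splits as
$K=K^+\rho_++K^\times\rho_\times+K^-\rho_-$. The first term alone is the
FPWIA of de~Forest~[11], as shown in Ref.~[5].

The trace is simple when $e\cdot q=0$, because then
$e\cdot\Gamma=(F_1+F_2\slashed q/2m)\slashed e$. Define
\[
\F(F,F')=F_1F_1'+\tau F_2F_2',\qquad C=\tfrac12(F_1F_2'+F_2F_1').
\]
Between the two factors of $\slashed e$ stands the matrix
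\begin{equation}
\Big(F_1+\frac{F_2\slashed q}{2m}\Big)(\slashed p+m)
\Big(F_1'+\frac{F_2'\slashed q}{2m}\Big)
=\F\,\slashed p+b_1\slashed q+b_0
+\frac{F_1F_2'-F_2F_1'}{4m}[\slashed p,\slashed q],
\label{middle}
\end{equation}
with $b_1=C+F_2F_2'\,p\cdot q/2m^2$ and
$b_0=m(F_1F_1'-\tau F_2F_2')+C\,p\cdot q/m$. The commutator drops out of
the trace for $e\cdot q=0$, and we are left with
\begin{equation}
K(e)=2\F\,{\rm Re}[(V\cdot e^*)(p\cdot e)]-(e\cdot e^*)H,\qquad
H=\F\,V\cdot p+b_1V\cdot q-b_0\sigma .
\end{equation}
Let $K_T$ be the average over the two transverse polarizations. Let $K_L$
belong to $\ell=(\q,0,0,\omega)/Q$, and put $K_U=K_T+K_L$. Then
\begin{equation}
K_T=\F\,\vec V_\perp\!\cdot\vec p_\perp+H,\qquad
K_U=\F\left[2(V\cdot\ell)(p\cdot\ell)
+\vec V_\perp\!\cdot\vec p_\perp\right].
\label{TU}
\end{equation}
For the vector--axial interference we replace $e\cdot\Gamma'$ by
$\slashed e\gamma_5$ and take $e$ circular. Only traces of four Dirac
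matrices with $\gamma_5$ survive. Including the couplings, they give
\begin{equation}
K_5=gG_A\left[(F_1^p-F_1^n)\,V\wedge p
+\tfrac12(F_2^p-F_2^n)\,(V+\sigma p/m)\wedge q\right],
\label{ax}
\end{equation}
where $g=1-4\sin^2\theta_W$ and $V\wedge p=V^0p_z-V_zp^0$. We omit the
small isoscalar axial form factor, which would add a term of the same form.

The PWIA current $J$ is not conserved. Equation~(\ref{TU}) uses it
unmodified, a choice we label $\zeta=0$. Reference~[3] enforces conservation
by eliminating $J_z$, which we label $\zeta=1$. That prescription replaces
$\ell\cdot J$ by $QJ^0/\q=\ell\cdot J-\lambda\,q\cdot J$, where
$\lambda=\omega/\q Q$. Since $q\cdot\Gamma=F_1\slashed q$, it adds to $K_U$
the term
\begin{align}
\Delta={}&-2\lambda F_1F_1'\left[(V\cdot\ell)(p\cdot q)
+(V\cdot q)(p\cdot\ell)\right]
-\frac{\lambda Q^2}{m}\,C\,(\sigma\,p\cdot\ell-m\,V\cdot\ell)\nonumber\\
&+\lambda^2F_1F_1'\left[2(V\cdot q)(p\cdot q)+Q^2(V\cdot p-m\sigma)\right].
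\label{cc}
\end{align}
The asymmetry is $A=-(G_FQ^2/4\sqrt2\pi\alpha)\,a$, with
\begin{equation}
a=\frac{\int dE\,n}{\int dE\,d},\qquad
\begin{aligned}
d&=(1-\ep)K_T+\ep(K_U+\zeta\Delta),\\
n&=(1-\ep)\tilde K_T+\ep(\tilde K_U+\zeta\tilde\Delta)
+\sqrt{1-\ep^2}\,K_5 .
\end{aligned}
\label{asym}
\end{equation}
Here $\ep^{-1}=1+2(\q^2/Q^2)\tan^2(\theta/2)$, and the sum over nucleons is
understood. In $d$ we set $F'=F$. A tilde means that $F'=gF^p-F^n-F^s$ for
the proton and $F'=gF^n-F^p-F^s$ for the neutron.

The first result follows from Eq.~(\ref{TU}). The bracket in $K_U$ contains
no form factors, so its integral cancels in the ratio~(\ref{asym}).
{\it For $\zeta=0$, every d-n-p vertex and every quasielastic $(\q,\omega)$,
the forward asymmetry is exactly}
\begin{equation}
a\big|_{\ep=1}=g-\frac{2\F(F^p,F^n)+\F(F^p+F^n,F^s)}
{\F(F^p,F^p)+\F(F^n,F^n)} .
\label{forward}
\end{equation}
Binding, Fermi motion and negative-energy components have all dropped out.
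The result also survives if the outgoing nucleons carry common scalar and
vector self-energies, since these change only $p$, $b_0$ and $b_1$ in the
first three terms of Eq.~(\ref{middle}). At finite beam energy, $K_U$ and
$\tilde K_U$ can be isolated by measuring at three angles.

The mechanism behind Eq.~(\ref{forward}) is the familiar simplicity of the
``good'' light-cone current~[12]. The corresponding factorization of the
electromagnetic structure function, for a nonrelativistic deuteron, appears
in Ref.~[13]. What matters here is that it holds for any $V$ and $\sigma$
and that it fixes $G_M^s$. Indeed $(1+\tau)\F=G_EG_E'+\tau G_MG_M'$, so the
forward proton and deuteron asymmetries measure two different combinations
of $G_E^s$ and $G_M^s$. Neither contains $G_A$, which then follows from the
backward proton asymmetry.

For the other angles, and for $\zeta=1$, we need a bound. Let $a_F$ and
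$D_F=\int dE\,d^+\rho_+$ be the FPWIA asymmetry and denominator. Put
$\kappa=n-a\,d$, where $a$ is the full RPWIA asymmetry, that is, the measured
one. Since $\int dE\,\kappa=0$, we have exactly
\begin{equation}
(a-a_F)\,D_F=\int dE\,(\kappa^\times\rho_\times+\kappa^-\rho_-).
\label{diff}
\end{equation}
We now go to the quasielastic peak, $\omega=t+B$, where
$t=\sqrt{m^2+\q^2}-m$. Write $E=m+tx$. Energy conservation gives
\begin{equation}
p^0=m+t(1-x),\qquad k_z=-\q x,\qquad k_\perp^2=2mt\,x(1-x),
\end{equation}
with $0\le x\le1$, so that $0\le\kk\le\q$. Define $\hat K$ by
$K^\times=(2mtx/\kk)\hat K$. By Eq.~(\ref{spec}), $\hat K$ is obtained from
$K$ by the substitutions
\begin{equation}
V^0\to0,\qquad V_z\to-\frac{\q}{t},\qquad
\vec V_\perp\!\cdot\vec p_\perp\to2m(1-x),\qquad
\sigma\to-2-\frac{tx}{m}.
\label{hat}
\end{equation}
Likewise $K^-$ is obtained by $V\to(E,-\vec k)$ and $\sigma\to-m$. Let $r_P$
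be the rms radius of the $P$-state part of the wave function, and set
\[
h=\frac{2m^2}{E(E+m)}\le1,\qquad
\|f\|^2=\int_0^{\q}\kk^2\rho_+f^2\,d\kk .
\]
{\it For every vertex, every $\q$ and every kernel $K$,}
\begin{equation}
\left|\int dE\,(K^\times\rho_\times+K^-\rho_-)\right|
\le\frac{\|h\hat K\|}{m}\sqrt P
+\frac23\,r_PP\,\max_x\frac{|K^-|}{E},
\label{bound}
\end{equation}
{\it and the coefficient of $\sqrt P$ cannot be lowered.}

To prove this, note that $dE\,K^\times=\kk^2d\kk\,h\hat K/m$. The first term
then follows from $\rho_\times^2\le\rho_+\rho_-$ and the Cauchy--Schwarz
inequality. It is attained when $(v_t,v_s)$ is a constant multiple of
$h\hat K\,(\sqrt2u-w,\,-u-\sqrt2w)$ for $\kk<\q$ and vanishes beyond. Smooth
wave functions approximate this choice arbitrarily well. For the second
term we use $dE=\kk\,d\kk/E$ and Hardy's inequality for orbital angular
momentum one, $\int\rho_-d\kk\le\frac49r_P^2P$. Together with Cauchy--Schwarz
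it gives $\int\kk\rho_-d\kk\le\frac23r_PP$, which completes the proof.

Equation~(\ref{bound}) also controls the high-$\q$ behaviour that Ref.~[3]
tested numerically. Write $K_T=F_1F_1'K_1+CK_2+F_2F_2'K_3$, and let
$\delta=M_d(2tx+B)=2p\cdot q+Q^2$. Substitution gives
\begin{align*}
\hat K_1&=4m+t-2mx, & K_1^-&=2m^2+mt-2mt\,x(1-x),\\
\hat K_2&=2m+t+\frac{E+m}{m^2}\,p\cdot q, & K_2^-&=(2m+t)B,\\
\hat K_3&=\frac{(2m+t)\delta}{4m^2}-2\tau(E+mx), &
K_3^-&=\tau(2mtx^2-EB)+\frac{\delta(E\omega-\q^2x)}{4m^2}.
\end{align*}
Both $p\cdot q$ and $E\omega-\q^2x$ are linear in $x$, with end values
$m\omega$ and $(M_dB-Q^2)/2$. Since $Q^2\le2mt$, both are at most $m\omega$
in magnitude. It follows that $h|\hat K_i|$ and $|K_i^-|/E$ do not exceed
$4m+\omega$, $2m+3\omega$ and $3\omega$ for $i=1,2,3$, respectively.
Similarly, for $t\ge B$ the two structures in Eq.~(\ref{ax}) are bounded by
$\q(1+m/t)$ and $\q$.

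These bounds are to be compared with the static kernels $Q^2G_MG_M'/2$ and
$m\q\,G_M$, multiplied by
\begin{equation}
\int dE\,\rho_+\equiv\frac1{m\Lambda}.
\end{equation}
The scale $\Lambda$ is the inverse height of the peak. For bounded ratios
of form factors, the relative correction to the transverse responses is
therefore at most of order
$(1+m/t)(\Lambda\sqrt P/m+\Lambda r_PP)$, for every vertex. It stays bounded
as $\q\to\infty$, and the factor $m/t$ accounts for the enhancement at a few
hundred MeV.

We turn to the cancellation of the $\sqrt P$ term. Apply the
substitutions~(\ref{hat}) to Eqs.~(\ref{TU})--(\ref{cc}). Each term becomes
a product of at most two factors linear in $x$. Hence {\it for either
prescription, $\hat\kappa(x)$ is a polynomial of degree two}. Its
coefficients depend only on the kinematics, the nucleon form factors and
$a$. The $x^2$ coefficient is small:
\begin{equation}
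\gamma=(1-\ep)(\tilde C-aC)\,t^2M_d/m^2 ,
\label{curv}
\end{equation}
up to terms proportional to $B$, which are about $10^{-5}$ GeV or less in
the example below.

Now measure at several angles with the same $(\q,\omega)$, and add
Eq.~(\ref{diff}) with weights $w_i$. Four polynomials of degree two are
always linearly dependent. {\it Any four angles therefore admit a
combination in which the term linear in the $P$ states vanishes
identically.} Three angles suffice to make $\sum_iw_i\hat\kappa_i$ vanish at
$x=0$ and $x=1$, which leaves only $-\sum_iw_i\gamma_i\,x(1-x)$. Even a single
angle helps if it is chosen so that $\hat\kappa(0)=0$, because $\rho_+$ is
concentrated at small $x$.

We must check that such combinations remain sensitive to strangeness.
Suppose that the proton asymmetry is known at $\ep=1$ and at $\ep=0$. A shift
$\delta G_M^s$ is compatible with these data if
\[
\delta G_E^s=-\tau\frac{G_M^p}{G_E^p}\,\delta G_M^s,\qquad
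g\sqrt{\tau(1+\tau)}\;\delta G_A=\tau\,\delta G_M^s .
\]
It changes the static deuteron numerator by $\frac12Q^2S\,\delta G_M^s$, where
\begin{equation}
S=\ep\,(G_E^p+G_E^n)\frac{G_M^p}{G_E^p}-(G_M^p+G_M^n)
+\sqrt{1-\ep^2}\,(G_M^p-G_M^n).
\end{equation}
We use this static slope, neglecting a Fermi-motion correction to it at the
percent level. By Eqs.~(\ref{diff}) and~(\ref{bound}), an FPWIA analysis then
misses $G_M^s$ by no more than
\begin{equation}
|\delta G_M^s|\le\frac{2\Lambda}{Q^2|S|}
\left[\|\hat\kappa\|\sqrt P+\frac23\,r_PP\max_x|\kappa^-|\right]
\equiv c_1\sqrt P+c_2P .
\label{final}
\end{equation}
For a combination of angles, $\kappa$ and $S$ are replaced by
$\sum_iw_i\kappa_i$ and $\sum_iw_iS_i$. The estimate of $G_M^s$ is then the mean
of the single-angle values with weights $w_iS_i$.

We evaluate Eq.~(\ref{final}) at $Q^2=0.1$ GeV$^2$, with $m=939$ MeV and
$B=2.22$ MeV, so that $t=53.4$ MeV and $\q=321$ MeV. We take
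$(F_1,F_2)=(0.806,\,1.340)$ for the proton and $(-0.006,\,-1.464)$ for the
neutron, with $F^s=0$, $g=0.076$ and $G_A=1.05$. Direct substitution in
Eqs.~(\ref{TU})--(\ref{cc}) gives Table~1.

\begin{center}
\small
\begin{tabular}{l|ccc|cccc}
 & $K_T$ & $K_U$ & $\Delta$ & $\tilde K_T$ & $\tilde K_U$ & $\tilde\Delta$
 & $K_5$\\ \hline
$K^+(0)$ & 0.3385 & 1.3808 & & 0.3414 & 0.3243 & & 0.0869\\
$\hat K(0)$ & 4.266 & 2.962 & $-1.086$ & 2.334 & 0.695 & 0.099 & 0.353\\
$\hat K(1)$ & 3.492 & 1.535 & $-1.085$ & 2.724 & 0.361 & 0.103 & 0.330\\
$K^-(0),\,K^-(1)$ & 1.183 & 1.381 & 0.145 & 0.113 & 0.324 & 0.135
 & $\pm0.020$
\end{tabular}

\vspace{2mm}
Table 1. Kernels at $x=0$ and $x=1$, summed over nucleons.\\
$K^\pm$ are in GeV$^2$ and $\hat K$ in GeV.
\end{center}

In place of a measured $a$ we use the value given by the first row. We then
find $\hat\kappa(0)=-2.71$ GeV at $\theta=180^\circ$. This quantity changes
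sign near $78^\circ$ for $\zeta=0$, and near $90^\circ$ for $\zeta=1$. For
$\zeta=1$ and the three angles $6^\circ$, $90^\circ$ and $180^\circ$, the
conditions at $x=0$ and $x=1$ give
\[
w_i=(1,\ -0.274,\ 0.139),\qquad \sum_iw_iS_i=1.40,\qquad
\sum_iw_i\gamma_i=-7\times10^{-4}\ {\rm GeV}.
\]
The combination thus keeps about half the sensitivity of a backward
measurement.

Three nuclear inputs remain. A Hulth\'en wave function with parameters
45.7 and 260 MeV has $\Lambda=52$ MeV and $\|x\|=0.17$. We adopt $\Lambda=55$ MeV
and $\|x\|=0.2$ to leave room for the $D$ state. The $P$ states are confined to
the range of the force~[14], and we assume $r_P\le2$ fm. Only $c_2$ depends on
this assumption, and it does so linearly. For a single angle we bound
$\|\hat\kappa\|$ by the smaller of $\max|\hat\kappa|$ and
$|\hat\kappa(0)|+\|x\|\,|\hat\kappa(1)-\hat\kappa(0)|$, the curvature being
negligible. For the combination we use $\|x\|\,|\sum_iw_i\gamma_i|$.

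Table~2 gives the results for two values of $P$. The value 1.4\% is that of
the wave function used in Ref.~[3] (see Ref.~[5]). The value 0.32\% belongs to
the high-precision model WJC-1~[14]; the companion model WJC-2 has only
0.019\%.

\begin{center}
\footnotesize
\setlength{\tabcolsep}{4pt}
\begin{tabular}{cc|ccccc|cc|cc}
$\theta$ & $\zeta$ & $a$ & $S$ & $\hat\kappa(0)$ & $\hat\kappa(1)$
 & $\max|\kappa^-|$ & $c_1$ & $c_2$ & $P=1.4\%$ & $P=0.32\%$\\ \hline
$180^\circ$ & 0, 1 & 1.265 & 2.94 & $-2.71$ & $-1.36$ & 1.40
 & 1.0 & 3.6 & 0.17 & 0.069\\
$90^\circ$ & 1 & 0.616 & 3.47 & 0.02 & 0.76 & 0.59
 & 0.053 & 1.3 & 0.024 & 0.007\\
$6^\circ$ & 1 & 0.243 & 1.94 & 0.382 & 0.398 & 0.090
 & 0.22 & 0.35 & 0.031 & 0.013\\
all three & 1 & & 1.40 & 0 & 0 & 0.053
 & $10^{-4}$ & 0.28 & 0.004 & 0.001\\ \hline
$78^\circ$ & 0 & 0.528 & 3.55 & 0.00 & 0.61 & 0.48
 & 0.039 & 1.0 & 0.019 & 0.005\\
$6^\circ$ & 0 & 0.243 & 1.94 & 0.022 & 0.034 & 0.014
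 & 0.014 & 0.053 & 0.0024 & 0.001\\
$\to0$ & 0 & 0.235 & 1.57 & 0 & 0 & 0 & 0 & 0 & 0 & 0
\end{tabular}

\vspace{2mm}
\small
Table 2. The bound~(\ref{final}) at $Q^2=0.1$ GeV$^2$, with units as in
Table~1.\\ The last two columns are the bounds on $|\delta G_M^s|$.
\end{center}

In the present analysis, the 0.45\% effect found in Ref.~[3] for one wave
function corresponds to $\delta G_M^s=0.013$, comparable to the lattice value
of $\mu_s$. The first row of Table~2 shows that the $P$-state probability
alone guarantees much less at backward angles. Since the $\sqrt P$ term of
Eq.~(\ref{bound}) is optimal, this cannot be repaired by a better inequality.
It can be repaired by the choice of angles. In the prescription of Ref.~[3],
moving the deuteron measurement to $90^\circ$ lowers $c_1$ by a factor of about
twenty. The three-angle combination lowers it by about four orders of
magnitude. The error is then of order $P$ and at most about 0.004, whatever
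the shape of the $P$ states. With the unmodified current, a single measurement
at $6^\circ$ does better still, and the error vanishes in the forward limit.

These results concern the PWIA with the Dirac/Pauli vertex. Equation~(\ref{forward})
does not hold for the Gordon form of the vertex or for $\zeta=1$, and the
weights $w_i$ depend on the prescription. Rescattering between the nucleons
and two-body currents must be calculated separately. They deserve particular
attention at the angles proposed here, where the longitudinal response
contributes. Within RPWIA, however, the negative-energy components of the
deuteron need not limit the extraction of strangeness, even for $\mu_s$ as
small as lattice QCD predicts.

{\small\begin{description}
\item{[1]} E. Hadjimichael, G.I. Poulis and T.W. Donnelly,
Phys. Rev. C45, 2666 (1992).
\item{[2]} E.J. Beise, M.L. Pitt and D.T. Spayde,
Prog. Part. Nucl. Phys. 54, 289 (2005);
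D. Androi\'c et al., Phys. Rev. Lett. 104, 012001 (2010);
D. Balaguer R\'{\i}os et al., Phys. Rev. D94, 051101 (2016).
\item{[3]} G.I. Poulis, arXiv:hep-ph/9610536.
\item{[4]} W.W. Buck and F. Gross, Phys. Rev. D20, 2361 (1979).
\item{[5]} G.I. Poulis, Few-Body Syst. 24, 139 (1998), arXiv:nucl-th/9703054.
\item{[6]} L. Diaconescu, R. Schiavilla and U. van Kolck,
arXiv:nucl-th/0011034.
\item{[7]} R. Gonz\'alez-Jim\'enez, J.A. Caballero and T.W. Donnelly,
arXiv:1501.04208.
\item{[8]} C. Alexandrou et al., arXiv:2603.26600.
\item{[9]} M.B. Barbaro, A. De Pace, T.W. Donnelly and A. Molinari,
arXiv:nucl-th/9307013.
\item{[10]} W.P. Ford, S. Jeschonnek and J.W. Van Orden, arXiv:1411.3306.
\item{[11]} T. de Forest, Nucl. Phys. A392, 232 (1983).
\item{[12]} L.L. Frankfurt and M.I. Strikman, Phys. Rep. 76, 215 (1981).
\item{[13]} J.J. Ethier, N. Doshi, S. Malace and W. Melnitchouk,
arXiv:1402.3910.
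\item{[14]} F. Gross and A. Stadler, arXiv:1007.0778.
\end{description}}

\end{document}
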